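\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bfs}{{\mathbf s}}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\sfx}{{\mathsf x}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The Bethe algebra of the $\gl_{m|n}$ shuffle algebra]
{A short proof of the structure theorem for the Bethe algebra of the $\gl_{m|n}$ shuffle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo and Mukhin proved that the Bethe algebra $\cB_{m|n}(s)$ in the shuffle algebra of quantum toroidal $\gl_{m|n}$ is a free polynomial algebra with explicit generators, and that fusion identifies it with a tensor product of two Bethe algebras of smaller rank. We give a short self-contained proof. We bound the dimension by counting zeroes of a function of one variable, and we obtain commutativity from an explicit homomorphism to a ring of power series. The argument applies to all parities.
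\end{abstract}

\maketitle

\section{Introduction}

The shuffle algebra $Sh_{m|n}$ is a model, by rational functions, of a half of the quantum toroidal algebra of type $\gl_{m|n}$, see \cite{FJM}, \cite{N}, \cite{NT}. Its Bethe algebras $\cB_{m|n}(s)$ consist of the functions whose limits at zero and at infinity, in any group of variables, differ by a prescribed factor. They were introduced in \cite{FHHSY} for $\gl_1$, in \cite{FT} for $\gl_m$, and in \cite{FJM} for $\gl_{m|n}$ with $m\neq n$. A related family in the matrix shuffle algebra is studied in \cite{GN}.

The main result of \cite{FJM}, Theorems 5.13 and 5.15 there, makes three assertions for generic $s$. The algebra $\cB_{m|n}(s)$ is generated by explicit elements $G_{r,N}$, $G^*_{r,N}$. It is a commutative polynomial algebra with $m+n$ generators in each positive degree. The fusion map is an isomorphism from it to the tensor product of Bethe algebras of ranks $m+n-1$ and $1$. The proof combines a Gordon filtration, indexed by all collections of intervals, with a double induction on the rank and the degree. The induction runs through the fusion map and starts from the theorem of \cite{FHHSY}.

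In this paper we prove all three assertions in a simpler way. There are two new points.

First, we specialize only one string of variables at a time and leave all other variables free. The result is a rational function of one variable whose known zeroes are simple and as numerous as its poles. This gives the upper bound for the dimension, with no interaction between strings and no multiple zeroes to control.

Second, we evaluate shuffle elements on certain spirals placed far apart. The generating function $\Phi$ of these values is a homomorphism to a commutative ring. It sends suitable residues of the generating series of $G_{r,N}$, $G^*_{r,N}$ to elementary symmetric functions plus lower terms. Together with the upper bound, this gives commutativity, freeness and generation at once, for all ranks including rank one.

The assertion on fusion then becomes a consequence. In particular, we never have to check pole or wheel conditions for the image of the fusion map. The only outside result used in the proofs is the Cauchy determinant.

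Several ingredients come from earlier work. The generators and the fusion map are those of \cite{FJM}, and Lemma \ref{lem:edge} is a condensed form of computations in Section 5 of that paper. Specialization to strings, with zeroes supplied by wheel conditions, is the method of \cite{FHHSY}, \cite{N}, \cite{FT}, \cite{FJM}. Our proof that spirals can be cut only between loops extends the argument used for fusion in \cite{FJM}. Lemma \ref{lem:rec} is a recursion of the kind known for domain wall partition functions, see \cite{K}, \cite{R}. The map $\Phi$ is modeled on the Harish-Chandra and $q$-character homomorphisms, cf.\ \cite{FR}.

It costs nothing to allow an arbitrary parity, and we do so. The parameter $d^{m-n}$ of \cite{FJM} becomes a free parameter $D$. Thus $m=n$ is allowed for generic $D$, but we claim nothing for the value $D=1$ which the parametrization of \cite{FJM} gives in that case.

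Section \ref{sec:Sh} sets up the shuffle algebra in convenient coordinates. Section \ref{sec:B} contains the upper bound. In Section \ref{sec:gen} we construct the generators and the map $\Phi$, and prove Theorem \ref{thm:main}. Fusion is treated in Section \ref{sec:fus}, see Theorem \ref{thm:fusion}.

\medskip

\noindent{\it Notation.}\quad
We fix $K=m+n\ge1$ and signs $\epsilon_1,\dots,\epsilon_K$, of which $m$ are positive. We also fix $q,D\in\C^\times$ such that $q^aD^b\neq1$ for integers $(a,b)\neq(0,0)$. We put $t_i=q^{\epsilon_i}$ and extend the index periodically to $\Z$. For tuples of variables $y,z$ we write
\[
\bar y=\prod_a y_a,\qquad \Delta(y)=\prod_{a<b}(y_a-y_b),\qquad \Pi(y,z)=\prod_{a,b}(y_a-z_b).
\]
The symbol $\doteq$ means equality up to a non-zero constant factor.

\section{Shuffle algebras}\label{sec:Sh}

\subsection{Algebra $Sh$}
We need only the part of the shuffle algebra with equally many variables of each color. Consider variables $x_i=(x_{i,1},\dots,x_{i,N})$, $i\in\Z$, subject to
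\[
x_{i+K,a}=Dx_{i,a}.
\]
We regard $x_{i+rK,a}$, $r\in\Z$, as the {\it lifts} of one variable, of color $i$ modulo $K$. The color $i$ is bosonic if $t_i=t_{i+1}$ and fermionic otherwise. The number of fermionic colors is even. The colors $i-1$ and $i$ are joined by the {\it edge} $i$.

Let $Sh_N$ be the space of functions
\[
F=f/\Pi_N,\qquad \Pi_N=\prod_{i=1}^K\Pi(x_{i-1},x_i),
\]
where $f$ is a Laurent polynomial, symmetric in each bosonic color and skew-symmetric in each fermionic color, which satisfies the {\it wheel conditions}: $f$ vanishes at $x_{i,a}=qw$, $x_{i,b}=q^{-1}w$ whenever
\begin{itemize}
\item $i$ is bosonic, and $w=x_{i-1,c}$ or $w=x_{i+1,c}$ for some $c$; or
\item $i$ is fermionic, and $w=x_{i-1,c}=x_{i+1,c'}$ for some $c,c'$.
\end{itemize}

Put $\zeta_\kappa(r)=(r-\kappa)/(r-1)$ and
\begin{equation}\label{kappa}
\kappa_{i,i}=t_it_{i+1},\qquad \kappa_{i-1,i}=\kappa_{i,i-1}=t_i^{-1},\qquad\text{so that}\quad \kappa_{i,i-1}\kappa_{i,i}\kappa_{i,i+1}=1.
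\end{equation}
The product of $F\in Sh_M$ and $G\in Sh_N$ is
\begin{gather}
F*G=\sum_{I,J}\ \prod_{i\ \text{fermionic}}\sgn(I_i,J_i)\cdot F(x_I)\,G(x_J)\,\Omega_{I,J},\label{shuffle}\\
\Omega_{I,J}=\prod_{i=1}^K\ \prod_{j=i-1}^{i+1}\ \prod_{a\in I_i,\,b\in J_j}\zeta_{\kappa_{i,j}}(x_{i,a}/x_{j,b}).\nonumber
\end{gather}
The sum is over decompositions $I_i\sqcup J_i=\{1,\dots,M+N\}$ with $|I_i|=M$, one for each color, and $\sgn(I_i,J_i)$ is the sign of the corresponding shuffle permutation.

\begin{lem}
The product \eqref{shuffle} makes $Sh=\bigoplus_{N\ge0}Sh_N$ an associative graded algebra.
\end{lem}
\begin{proof}
Both bracketings of a triple product give the same sum over decompositions into three parts. The simple poles at $x_{i,a}=x_{i,b}$ occur only in bosonic colors and cancel by symmetry. With $t=t_i$, arrange the variables of a wheel in the cyclic order
\[
(t^{-1}w,\ w,\ tw)\qquad\text{or}\qquad (t^{-1}w,\ x_{i-1,c},\ tw,\ x_{i+1,c'}).
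\]
The ratio of each variable to the next one is the corresponding $\kappa$. So a term of \eqref{shuffle} which divides the wheel between $F$ and $G$ has $\Omega_{I,J}=0$. The other terms vanish by the wheel conditions for $F$ or $G$.
\end{proof}

\subsection{Steps and chains}
We call the relation $x_{i,b}=t_i^{-1}x_{i-1,a}$ a {\it down step}, and $x_{i,b}=t_ix_{i-1,a}$ an {\it up step}, over the edge $i$. In a non-zero term of \eqref{shuffle},
\begin{equation}\label{cut}
\text{a down step gives }\ b\in I_i\Rightarrow a\in I_{i-1},\qquad
\text{an up step gives }\ a\in I_{i-1}\Rightarrow b\in I_i.
\end{equation}

A {\it chain} on an interval $\sigma\subset\Z$ is a family $x_{j,a_j}$, $j\in\sigma$, of lifts of distinct variables in which consecutive members are related by steps. All members are then in $q^\Z y$ for one variable $y$, and their other lifts are in $D^rq^\Z y$ with $r\neq0$. Therefore no factor of $\Pi_N$ vanishes on a chain. Likewise, a factor of $\Omega_{I,J}$ involving two members of a chain is finite, and it can vanish only if they are consecutive.

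\subsection{Comparison with \cite{FJM}}\label{sec:dict}
Take $\epsilon_1=\dots=\epsilon_m=1$, $\epsilon_{m+1}=\dots=\epsilon_K=-1$ and $D=d^{m-n}$, where $m\neq n$. The assumption of \cite{FJM} on $(q_1,q_2,q_3)=(d/q,q^2,1/(qd))$ implies ours on $q,D$. Let $\sfx_{i,a}$ be the variables of \cite{FJM}. Put $x_{i,a}=d^{\epsilon_1+\dots+\epsilon_i}\sfx_{i,a}$ for $0\le i\le K$, and multiply the functions of \cite{FJM} by
\begin{equation}\label{gauge}
\prod_{i=1}^K\frac{\Pi(\sfx_{i-1},\sfx_i)}{\Pi(\sfx_{i-1},d^{\epsilon_i}\sfx_i)}.
\end{equation}
This turns their pole conditions, wheel conditions and structure functions into ours, so it identifies $Sh^0_{m|n}$ with $Sh$. For $K=1$ one omits the diagonal factors of \eqref{gauge}, and for $K\le2$ one also rescales each graded component by a power of $d$. In particular, for $K=1$ and either sign, $Sh$ is the algebra $Sh_1(D/t_1,\,t_1^2,\,1/(t_1D))$ of \cite{FJM}.

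\section{Subalgebra $\cB(s)$}\label{sec:B}

\subsection{Definition}
Given a set $S$ of variables, multiply all of them by $\xi$. We denote the limits of a function $F$ as $\xi\to0$ and $\xi\to\infty$ by $F^S_0$ and $F^S_\infty$. We say that $F$ has {\it multiplier} $\mu$ on $S$ if both limits exist and $F^S_\infty=\mu F^S_0$.

\begin{dfn}
For $s\in(\C^\times)^K$, the space $\cB_N(s)$ consists of all $F\in Sh_N$ which have multiplier $\prod_is_i^{k_i}$ on every set $S$, where $k_i$ is the number of variables of color $i$ in $S$. We put $\cB(s)=\bigoplus_N\cB_N(s)$.
\end{dfn}

The function \eqref{gauge} has multiplier $d^{-2N(k_m-k_{m+n})}$, which cancels the power of $d$ in the definition of \cite{FJM}. So in the setting of Section \ref{sec:dict} we have $\cB(s)=\cB_{m|n}(s)$.

The two limits exist exactly when the degree in $S$ of each monomial of $f$ lies between the lowest and the highest degree in $S$ of $\Pi_N$. Hence the limits commute with substitutions which respect $S$ and annihilate no factor of $\Pi_N$.

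\begin{lem}
The space $\cB(s)$ is a subalgebra of $Sh$.
\end{lem}
\begin{proof}
The multiplier of $\zeta_\kappa(x/x')$ is the product of $\kappa^{-1}$, if $x\in S$, and of $\kappa$, if $x'\in S$. By \eqref{kappa}, the contributions of any one variable to the multiplier of $\Omega_{I,J}$ cancel. So each term of \eqref{shuffle} has the required multiplier.
\end{proof}

From now on we fix $s$ with $\prod_is_i=1$, put $\bfs_i=s_1\cdots s_{i-1}$, and extend both periodically. We assume that $s$ is {\it generic}:
\[
\bfs_i/\bfs_j\notin q^\Z\qquad\text{for } i\not\equiv j \pmod K.
\]
This is implied by the genericity assumption of \cite{FJM}.

\subsection{The upper bound}
A {\it string} is a chain consisting of down steps. Its members are $\alpha_jy$, $j\in\sigma$, where $\alpha_0=1$ and $\alpha_j=t_j^{-1}\alpha_{j-1}$ for all $j\in\Z$. Let $F|_\sigma$ be the restriction of $F$ to a string on $\sigma$. It is a function of $y$ and of the remaining {\it free} variables. If $F$ has too few variables to form the string, we put $F|_\sigma=0$. Translation of $\sigma$ by $K$ only rescales $y$.

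\begin{lem}\label{lem:string}
Let $F\in\cB_N(\tilde s)$ for some $\tilde s\in(\C^\times)^K$, and let $\sigma=[a,b]$. If $F|_{[a-1,b]}=F|_{[a,b+1]}=0$, then
\begin{equation}\label{string}
F|_\sigma=C\cdot\prod\frac{y-q^{e}w}{y-q^{e'}w},
\end{equation}
where $C$ does not depend on $y$. Here $w=x_{j,c}$ runs, with repetitions, over finitely many lifts of the free variables, and the factors attached to $w$ depend only on $j$ and $\sigma$.
\end{lem}
\begin{proof}
Let $w=x_{j,c}$ be a lift of a free variable. The denominator $\Pi_N|_\sigma$ has one factor $w-\alpha_{j'}y$ for each neighbor $j'=j\pm1$ lying in $\sigma$. Apart from a power of $y$, these are all its factors involving $y$. The numerator $f|_\sigma$ has at least as many zeroes attached to $w$:
\begin{itemize}
\item If $j=a-1$ or $j=b+1$, it vanishes at $w=\alpha_jy$ by assumption.
\item If $j\in\sigma$ is bosonic, it vanishes at $w=\alpha_{j'}^2y/\alpha_j$ for each neighbor $j'\in\sigma$, by the wheel conditions.
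\item If $j\in\sigma$ is fermionic, it vanishes at $w=\alpha_jy$ by skew-symmetry. If both neighbors are in $\sigma$, it also vanishes at $w=\alpha_{j-1}^2y/\alpha_j$ by the wheel conditions, since $\alpha_{j-1}=\alpha_{j+1}$.
\end{itemize}
The zeroes attached to one $w$ are distinct and lie in $y\in q^\Z w$. These cosets are disjoint for different $w$. Pair each factor of the denominator with a zero. We get \eqref{string} with a Laurent polynomial $C$ in $y$. Since $F|_\sigma$ is finite at $y=0$ and $y=\infty$, this Laurent polynomial is constant.
\end{proof}

Let $\cR$ be the graded polynomial algebra with $K$ generators in each positive degree. It is denoted by $\cR_{m|n}$ in \cite{FJM}.

\begin{prop}\label{prop:bound}
We have $\dim\cB_N(s)\le\dim\cR_N$.
\end{prop}
\begin{proof}
We treat together all $\tilde s$ with $\tilde s_i\in q^\Z s_i$. Formula \eqref{string} has two consequences.

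First, let $y\to\infty$ and $y\to0$. We get $C=q^e\,(\bfs_{b+1}/\bfs_a)\,C$ for some $e\in\Z$. So $C=0$ unless the length of $\sigma$ is divisible by $K$.

Second, let the length be $\ell K$. Then $C\in\cB_{N-\ell}(\hat s)$, where $\hat s_i\in q^\Z\tilde s_i$ depends only on $\tilde s$ and $\sigma$. Indeed, up to a constant, the numerator of $C$ is a coefficient of $f|_\sigma$ as a Laurent polynomial in $y$. So it inherits the symmetries, the wheel conditions, and vanishing on any string on which $f$ vanishes. Moreover, each factor of the product in \eqref{string} has non-zero limits in $w$, with multiplier in $q^\Z$.

List the intervals of length divisible by $K$, modulo translation by $K$, as $\sigma_1,\sigma_2,\dots$, with lengths $\ell_1K\le\ell_2K\le\cdots$. Each value of $\ell_p$ occurs $K$ times. Put
\[
V_{N,p}(\tilde s)=\{F\in\cB_N(\tilde s)\mid F|_{\sigma_r}=0\ \text{for all } r>p\}.
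\]
By the first consequence and descending induction on the length, $F\in V_{N,p}(\tilde s)$ vanishes on all strings longer than $\sigma_p$. In the same way, for $p=0$ it vanishes on all strings. A string of length one imposes no relation, so $V_{N,0}(\tilde s)=0$ for $N>0$. For $p>0$, the map $F\mapsto C$ for $\sigma=\sigma_p$ gives an exact sequence
\[
0\longrightarrow V_{N,p-1}(\tilde s)\longrightarrow V_{N,p}(\tilde s)\longrightarrow V_{N-\ell_p,\,p}(\hat s).
\]
By induction on $N$ and $p$, the dimension of $V_{N,p}(\tilde s)$ is at most the coefficient of $z^N$ in $\prod_{r\le p}(1-z^{\ell_r})^{-1}$. Now take $p$ large.
\end{proof}

\section{Generators and commutativity of $\cB(s)$}\label{sec:gen}

\subsection{Edge functions}
For $c\in\Z$ and tuples $y=(y_1,\dots,y_M)$, $z=(z_1,\dots,z_N)$, set
\begin{align}
W^c(y,z)&=\sum_{\eta\in\{\pm1\}^M}\ \prod_a\eta_aq^{c\eta_a}\prod_{a<a'}\frac{q^{\eta_a}y_a-q^{\eta_{a'}}y_{a'}}{y_a-y_{a'}}\prod_{a,b}\frac{q^{-\eta_a}y_a-z_b}{y_a-z_b}\label{W1}\\
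&=\frac{\Pi(qy,z)\Pi(q^{-1}y,z)}{\Delta(y)\Pi(y,z)}\ \prod_a\bigl(q^cT_a-q^{-c}T_a^{-1}\bigr)\,\frac{\Delta(y)}{\Pi(y,z)},\label{W2}
\end{align}
where $T_a$ replaces $y_a$ by $qy_a$. The product $\Pi(y,z)W^c(y,z)$ is a polynomial, symmetric in $y$ and in $z$. It is the polynomial $\tilde I^c_{M,N}$ of \cite{FJM}. For $M=N$ we define
\[
g^0_N(v;y,z)=(\bar z-v\bar y)\,\frac{\Delta(y)\Delta(z)}{\Pi(y,z)},\qquad
g^1_N(v;y,z)=\sum_{c\ge0}v^c\,W^{c+1}(y,z).
\]
In particular $g_0^0(v)=1-v$ and $g^1_0(v)=(1-v)^{-1}$. By \eqref{W1}, the function $g^1_N$ is rational in $v$, with simple poles at the points $v=q^{-\sum_a\eta_a}$.

\begin{lem}\label{lem:edge}
(i) The functions $g^0_N$ and $g^1_N$ have multiplier $v^{k-l}$ on any set consisting of $k$ of the variables $y_a$ and $l$ of the variables $z_b$.

(ii) The function $g^1_N$ vanishes if $(y_1,y_2)=(qz_1,q^{-1}z_1)$ or $(z_1,z_2)=(qy_1,q^{-1}y_1)$.
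\end{lem}
\begin{proof}
In (ii), every term of \eqref{W1} vanishes.

For $g^0_N$, we use the identity
\[
\det\Bigl(\frac{z_b-vy_a}{z_b-y_a}\Bigr)_{a,b=1}^N=\pm(1-v)^{N-1}g^0_N(v;y,z).
\]
To see it, note that at $v=1$ the matrix has rank one. So the determinant is $(1-v)^{N-1}$ times a linear function of $v$, whose two coefficients are Cauchy determinants. Each term of the determinant has multiplier $v^{k-l}$.

For $g^1_N$, we first observe that
\begin{equation}\label{Wzero}
W^c(y,z)=0\qquad\text{if }\ 0\le -c<M-N.
\end{equation}
Indeed, by a limiting case of Cauchy's formula, $\pm\Delta(y)\Delta(z)/\Pi(y,z)$ is the determinant with rows $(1,y_a,\dots,y_a^{M-N-1},(y_a-z_1)^{-1},\dots,(y_a-z_N)^{-1})$. The operator in \eqref{W2} annihilates the column $y_a^{-c}$.

Now let $y',z'$ be the scaled variables and $y'',z''$ the others. Put $r=k-l$ and $A_c=W^c(y',z')W^{c+r}(y'',z'')$. Taking limits term by term in \eqref{W1}, we find that $W^c$ tends to $A_c$ as $\xi\to0$ and to $A_{c-r}$ as $\xi\to\infty$. So the two limits of $g^1_N$ are
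\[
\sum_{c\ge1}v^{c-1}A_c\qquad\text{and}\qquad v^r\sum_{c\ge1-r}v^{c-1}A_c.
\]
The terms present in only one of the sums vanish by \eqref{Wzero}, applied to $(y',z')$ if $r>0$ and to $(y'',z'')$ if $r<0$.
\end{proof}

For $\nu=0,1$ put
\[
\phi_\nu(r)=\frac{(r-q^{2\nu})(r-q^{-2\nu})}{(r-q)(r-q^{-1})}.
\]

\begin{lem}\label{lem:rec}
Let $\lambda=q^{\pm1}$ and let $P$ be a set of $M$ indices. Suppose that $z_b=\lambda y_b$ for $b\in P$, and denote by $y',z'$ the variables with the other indices. Then
\[
g^\nu_N(v;y,z)\doteq g^\nu_{N-M}(\lambda^{(2\nu-1)M}v;y',z')
\prod_{\substack{b<b'\\ b,b'\in P}}\phi_\nu\Bigl(\frac{y_b}{y_{b'}}\Bigr)
\prod_{\substack{a\notin P\\ b\in P}}\frac{y_a-\lambda^{2\nu}y_b}{y_a-\lambda y_b}\cdot\frac{z_a-\lambda^{-2\nu}z_b}{z_a-\lambda^{-1}z_b}.
\]
\end{lem}
\begin{proof}
The general case follows by iterating the case $P=\{N\}$. For $\nu=0$ that case is immediate. For $\nu=1$, only the terms of \eqref{W1} with $q^{\eta_N}=\lambda$ survive. They contain the factor $\lambda^c$, which shifts $v$. For $a<N$ the product
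\[
(q^{\eta_a}y_a-\lambda y_N)(q^{-\eta_a}y_a-\lambda y_N)=(y_a-y_N)(y_a-\lambda^2y_N)
\]
does not depend on $\eta_a$. So all factors involving $y_N$ or $z_N$ come out of the sum, and they give the stated product.
\end{proof}

\subsection{Elements $G^\pm_N(v)$ and $E_{j,N}$}
Choose a sign and put $\nu_i=(1\mp\epsilon_i)/2$. We define
\begin{equation}\label{G}
G^\pm_N(v)=\prod_{i=1}^Kg^{\nu_i}_N(\bfs_iv;x_{i-1},x_i)\prod_{\substack{1\le i\le K\\ \nu_i=\nu_{i+1}=0}}h(x_i),
\qquad h(y)=\prod_{a<b}\frac{\phi_1}{\phi_0}\Bigl(\frac{y_a}{y_b}\Bigr).
\end{equation}
In the setting of Section \ref{sec:dict}, the generating series of the elements $G^{m|n}_{r,N}(s)$ and $G^{*,m|n}_{r,N}(s)$ of \cite{FJM} become constant multiples of $G^+_N(d^N/u)$ and $G^-_N(d^{-N}/u)$. Indeed, their factors linear in $1/u$ are our $1-\bfs_iv\bar x_{i-1}/\bar x_i$, their series $J_i$, $J_i^*$ are the numerators of our $g^1_N$, and their prefactors account for the rest. So these elements are, up to non-zero constants, the coefficients of $v^r$ in $G_N^\pm(v)$.

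\begin{prop}\label{prop:G}
The Taylor coefficients of $G^\pm_N(v)$ at $v=0$ belong to $\cB_N(s)$.
\end{prop}
\begin{proof}
The poles of $h(x_i)$ are canceled by the factors $\Delta(x_i)$ of the two adjacent edges. The product is skew-symmetric in $x_i$ if $\nu_i\neq\nu_{i+1}$, and symmetric otherwise. The wheel conditions at the color $i$ hold because of $h(x_i)$ if $\nu_i=\nu_{i+1}=0$, and by Lemma \ref{lem:edge} (ii) otherwise. Finally, $h$ has multiplier $1$, so by Lemma \ref{lem:edge} (i) the multiplier of \eqref{G} is $\prod_i(\bfs_iv)^{k_{i-1}-k_i}=\prod_is_i^{k_i}$.
\end{proof}

For $1\le j\le K$ and $N\ge1$, choose the sign for which $\nu_j=1$. Let $E_{j,N}$ be the residue of $G^\pm_N(v)$ at $v=v_j=t_j^{-N}/\bfs_j$. It lies in the span of the Taylor coefficients, hence in $\cB_N(s)$. As $s$ is generic, only the edge $j$ contributes to this pole, and only through the term $\eta=(\epsilon_j,\dots,\epsilon_j)$ of \eqref{W1}. Thus
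\begin{equation}\label{E}
E_{j,N}\doteq\frac{\Pi(t_j^{-1}x_{j-1},x_j)}{\Pi(x_{j-1},x_j)}\ \prod_{i\neq j}g_N^{\nu_i}(\bfs_iv_j;x_{i-1},x_i)\prod_{\nu_i=\nu_{i+1}=0}h(x_i).
\end{equation}
In particular, $E_{j,N}$ vanishes on any down step over the edge $j$.

\subsection{Homomorphism $\Phi$}
Let $1\le j\le K$. A {\it spiral} of type $j$ and length $\ell$ is a chain on $[j,j+\ell K-1]$ whose steps are down over the edges $1,\dots,j$ and up over the edges $j+1,\dots,K$, modulo $K$. It consists of $\ell$ {\it loops}, each made of $K$ consecutive members. A loop has a step over every edge except $j$, and consecutive loops are linked by a down step over the edge $j$. We give all members of a loop the same second index. The numbering of the loops does not matter, since the number of fermionic colors is even.

For two loops $a,b$, let $\Omega(a,b)$ be the product of all factors $\zeta$ in \eqref{shuffle} with first variable in $a$ and second variable in $b$. If $a$ precedes $b$ in one spiral, then $\Omega(a,b)$ is a non-zero constant, because the link between them, if any, is a down step. This constant depends only on the type and on the distance from $a$ to $b$. Let $\gamma_j(\ell)$ be the product of these constants over all such pairs in a spiral of type $j$ and length $\ell$.

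Assign to $p\ge1$ the type $j(p)\equiv p\pmod K$. Let $F\in\cB_N(s)$, and let $\bl=(\ell_1,\ell_2,\dots)$ be non-negative integers with sum $N$. Arrange the variables into spirals, the $p$-th one having type $j(p)$, length $\ell_p$ and first member $y_p=\xi_1\cdots\xi_p$.

The resulting function of $\xi=(\xi_1,\xi_2,\dots)$ is regular at $\xi=0$. Indeed, $\Pi_N$ becomes a monomial in $\xi$ times a polynomial not vanishing at $0$. This monomial divides $f$, because $F^S_0$ exists for the set $S$ of variables in the spirals $p,p+1,\dots$. Denote the value at $\xi=0$ by $F(\bl)$. It does not change if the $y_p$ are multiplied by non-zero constants. We set
\[
\Phi(F)=\sum_{\bl}F(\bl)\prod_p\frac{u_p^{\ell_p}}{\gamma_{j(p)}(\ell_p)}\ \in\C[[u_1,u_2,\dots]].
\]

\begin{prop}\label{prop:Phi}
The map $\Phi$ is a homomorphism of algebras.
\end{prop}
\begin{proof}
Consider a term of \eqref{shuffle} which does not vanish on the spirals. For a loop $a$ of type $j_a$ and $1\le i\le K$, put $n_{i,a}=\chi(a\in I_i)-\chi(a\in I_{i-1})$, where $\chi$ is the indicator. Then $\sum_in_{i,a}=0$, and $\sum_an_{i,a}=0$ because $|I_i|=|I_{i-1}|$. Hence
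\[
\sum_{i,a}(i-j_a)\,n_{i,a}=0.
\]
By \eqref{cut}, we have $n_{i,a}\le0$ for $i<j_a$ and $n_{i,a}\ge0$ for $i>j_a$. So all summands are non-negative, and $n_{i,a}=0$ for $i\neq j_a$. Then also $n_{j_a,a}=0$. Thus all $I_i$ are equal, no loop is divided, and the sign of the term is $+1$.

By \eqref{cut} for the links, $F$ receives the first $\ell'_p$ loops of the $p$-th spiral and $G$ the last $\ell''_p$ loops, where $\bl'+\bl''=\bl$. Both parts are spirals of type $j(p)$. For loops in different spirals, the value of $\Omega(a,b)$ at $\xi=0$ is either $1$ or $\prod\kappa_{i,j}$, and the latter is also $1$ by \eqref{kappa}. Therefore
\[
(F*G)(\bl)=\sum_{\bl'+\bl''=\bl}F(\bl')\,G(\bl'')\prod_p\frac{\gamma_{j(p)}(\ell_p)}{\gamma_{j(p)}(\ell'_p)\,\gamma_{j(p)}(\ell''_p)}.\qedhere
\]
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $s$ be generic.

(i) The algebra $\cB(s)$ is commutative. It is the free polynomial algebra on the elements $E_{j,N}$, $1\le j\le K$, $N\ge1$, so it is isomorphic to $\cR$.

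(ii) The Taylor coefficients of $G^+_N(v)$ and $G^-_N(v)$, $N\ge1$, generate $\cB(s)$.

(iii) The homomorphism $\Phi$ is injective.
\end{thm}
\begin{proof}
A loop of type greater than $j$ contains a down step over the edge $j$. So does a spiral of type $j$ and length at least two. Hence $E_{j,N}$ vanishes on every configuration containing one of these.

Next evaluate \eqref{E} on $N$ separate loops of type $j$, with first members $w_1,\dots,w_N$. Apply Lemma \ref{lem:rec} with $M=N$ to each edge $i\neq j$. The constants $g_0^{\nu_i}$ which appear have arguments in $q^\Z\bfs_i/\bfs_j$, so they are finite and non-zero. The diagonal factors of the edge $j$ are non-zero because $D\notin q^\Z$. All other factors have the form $(w_a-\beta w_b)/(w_a-\beta'w_b)$ with $a\neq b$ and $\beta\beta'\neq0$. So the value at $\xi=0$ is non-zero, and it is the same for any choice of $N$ indices $p$ of type $j$.

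Give $u_p$ the weight $j(p)$. We have shown that
\[
\Phi(E_{j,N})\doteq e_N(u_j,u_{j+K},u_{j+2K},\dots)+\text{terms of lower weight},
\]
where $e_N$ is the elementary symmetric function. The leading terms are algebraically independent. By Proposition \ref{prop:Phi}, the ordered monomials in the $E_{j,N}$ have linearly independent images under $\Phi$. There are $\dim\cR_N$ such monomials of degree $N$, so by Proposition \ref{prop:bound} they form a basis of $\cB(s)$. Thus $\Phi$ embeds $\cB(s)$ in a commutative ring, and all assertions follow.
\end{proof}

\section{Fusion homomorphism}\label{sec:fus}

\subsection{Definition}
Let $K\ge2$. Let $\cB'$ and $\cB''$ be the Bethe algebras with the data
\begin{align*}
\cB':&\quad(\epsilon_1,\dots,\epsilon_{K-1}),&&D'=D/t_K,&&s'=(s_1,\dots,s_{K-2},s_{K-1}s_K),\\
\cB'':&\quad(\epsilon_K),&&D''=Dt_1\cdots t_{K-1},&&s''=(1).
\end{align*}
Theorem \ref{thm:main} applies to both. For $L+M=N$, let $\rho_{L,M}$ impose the steps
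\[
x_{K,a}=t_Kx_{K-1,a}\quad(a\le L),\qquad x_{i,b}=t_i^{-1}x_{i-1,b}\quad(1\le i<K,\ b>L).
\]
We take $x'_{i,a}=x_{i,a}$, $0\le i<K$, $a\le L$, as the variables of $\cB'$. We take $x''_{0,b}=x_{K-1,b}$ and $x''_{1,b}=x_{K,b}$, $b>L$, as those of $\cB''$.

Let $\phi_{t_-,t,t_+}$ be $\phi_0$ if $t_-=t_+\neq t$, and $\phi_1$ otherwise. Put
\begin{gather*}
\psi'=\phi_{t_{K-1},t_K,t_1},\qquad \psi''=\prod_{i=1}^{K-1}\phi_{t_K,t_i,t_{i+1}},\qquad
\Theta_i(r)=\frac{(r-t_it_{i+1})(r-t_i^{-2})}{(r-t_i^{-1})(r-t_{i+1})},\\
R_{L,M}=\prod_{a<a'\le L}\psi'\Bigl(\frac{x_{0,a}}{x_{0,a'}}\Bigr)\prod_{L<b<b'}\psi''\Bigl(\frac{x_{0,b}}{x_{0,b'}}\Bigr)\prod_{a\le L<b}\ \prod_{i=1}^K\Theta_i\Bigl(\frac{x_{i,b}}{x_{i,a}}\Bigr).
\end{gather*}
The {\it fusion map} is $\pi=\bigoplus_{L+M=N}\pi_{L,M}$, where $\pi_{L,M}(F)=\rho_{L,M}(F)/R_{L,M}$.

In the setting of Section \ref{sec:dict} with $m>n\ge1$, the substitution $\rho_{L,M}$ is that of Section 3.1 of \cite{FJM}. The numerator of $R_{L,M}$ is the product of binomials removed there, and its denominator accounts for the passage from $\Pi_N$ to the denominators of $\cB'$ and $\cB''$. So $\pi$ is the map $\pi_{m|n}^{m|n-1}$, up to the choice of a constant in each bidegree. The parameters agree as well: $D'=qd^{m-n}=(q\bar q_1)^{m-n+1}$, and $\cB''=\cB_1(q_2q_3^{n-m},q_2^{-1},q_3^{m-n})$. For $n=0$ we obtain the map $\pi_m^{m-1}$ of \cite{FJM} after a cyclic renumbering of the colors.

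\subsection{The fusion isomorphism}

\begin{thm}\label{thm:fusion}
For generic $s$, the map $\pi$ is an isomorphism of graded algebras $\cB(s)\to\cB'\otimes\cB''$.
\end{thm}
\begin{proof}
We first show that $\pi(F*G)=\pi(F)*\pi(G)$. The right side is given by \eqref{shuffle} in each group of variables, which makes sense for any rational functions.

Apply $\rho_{L,M}$ to \eqref{shuffle}. Mark the parts of $I_i,J_i$ in $\{1,\dots,L\}$ by a prime and the remaining parts by two primes. By \eqref{cut}, a non-zero term has
\[
I'_{K-1}\subset I'_K,\qquad I''_{K-1}\subset\dots\subset I''_0=I''_K.
\]
Since $|I_{K-1}|=|I_K|$, these are equalities. So the terms are indexed as in the product of $\cB'\otimes\cB''$. The signs agree too. Indeed, $\sgn(I_i,J_i)/\sgn(I'_i,J'_i)$ does not depend on $i$, the number of fermionic colors is even, and the merged color is fermionic exactly when one of $K-1$, $K$ is fermionic and the other is not.

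It remains to compare the factors $\zeta$. For $t_-,t,t_+\in\{q^{\pm1}\}$ we have
\begin{equation}\label{contract}
\zeta_{t_-t}(r)\cdot\zeta_{1/t}(tr)\,\zeta_{1/t}(r/t)\cdot\zeta_{tt_+}(r)=\zeta_{t_-t_+}(r)\,\phi_{t_-,t,t_+}(r).
\end{equation}
The left side collects the factors between two steps of the same kind over one edge, including those at its two ends. Apply \eqref{contract} to the edge $K$ for indices $\le L$, and to the edges $1,\dots,K-1$ in turn for indices $>L$. We get the factors of $\cB'$ and $\cB''$, multiplied by $\psi'$ and $\psi''$.

The factors joining an index $a\le L$ to an index $b>L$ are functions of the ratios $r=x_{i,b}/x_{i,a}$. Those belonging to one such ratio multiply to one of the two equal products
\[
\zeta_{t_it_{i+1}}(r^{\pm1})\ \zeta_{1/t_i}\bigl((t_ir)^{\pm1}\bigr)\ \zeta_{1/t_{i+1}}\bigl((r/t_{i+1})^{\pm1}\bigr)=\Theta_i(r),
\]
according to whether $b$ goes to $F$ or to $G$. Since $\phi_\nu(r)=\phi_\nu(1/r)$, the extra factors are exactly those of $R_{L,M}$ which join a variable of $F$ to a variable of $G$. This proves multiplicativity.

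Next we claim that
\begin{equation}\label{piG}
\pi_{L,M}\bigl(G_N^\pm(v)\bigr)\doteq G'^{\,\pm}_L(q^{\pm M}v)\otimes G''^{\,\pm}_M(q^{\mp L}\bfs_Kv),
\end{equation}
where $G'$, $G''$ are the series \eqref{G} for $\cB'$, $\cB''$. Apply Lemma \ref{lem:rec} to every edge. It produces the edge functions on the right side, with the stated shifts of $v$. To collect the other factors, put $\mu=1-\nu$. The analog of \eqref{contract} is
\[
\phi_\nu\cdot(\phi_1/\phi_0)^{\mu_-\mu+\mu\mu_+}=(\phi_1/\phi_0)^{\mu_-\mu_+}\,\phi_{t_-,t,t_+}.
\]
Used in the same way, it gives the factors $h$ of $G'$ and $G''$, multiplied by $\psi'$ and $\psi''$. A mixed ratio $r=x_{i,b}/x_{i,a}$ receives from the edges $i$, $i+1$ and from $h(x_i)$ a constant multiple of
\[
\frac{r-t_i^{-2\nu_i}}{r-t_i^{-1}}\cdot\frac{r-t_{i+1}^{2\nu_{i+1}}}{r-t_{i+1}}\cdot\Bigl(\frac{\phi_1(r)}{\phi_0(r)}\Bigr)^{\mu_i\mu_{i+1}}.
\]
This equals $\Theta_i(r)$ for each of the four values of $(\nu_i,\nu_{i+1})$. So \eqref{piG} holds. By Theorem \ref{thm:main} (ii), the map $\pi$ sends $\cB(s)$ into $\cB'\otimes\cB''$.

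Finally, a loop of type $K$ has down steps over the edges $1,\dots,K-1$, and a loop of any other type has an up step over the edge $K$. So every configuration of spirals is a further specialization of some $\rho_{L,M}$. Hence $\pi(F)=0$ implies $\Phi(F)=0$, and then $F=0$. By Theorem \ref{thm:main} (i), the two algebras have the same graded dimension.
\end{proof}

\subsection{The even case}
For $n=0$ the list of generators in \cite{FT}, \cite{FJM} does not include $G^-_N(v)$. We recover this form of the statement by the argument of \cite{FJM}.

\begin{cor}
Let all $\epsilon_i=1$ and let $s$ be generic. Then the coefficients of $v^0,\dots,v^{K-1}$ in $G^+_N(v)$, $N\ge1$, generate $\cB(s)$.
\end{cor}
\begin{proof}
The polynomial $G_N^+(v)$ has degree $K$, and its extreme coefficients are proportional. So we may use all coefficients.

Let $K=1$. By Section \ref{sec:dict}, we may pass to the algebra with structure function $\prod_{k=1}^3(x-q_ky)/(x-y)^3$, where $(q_1,q_2,q_3)=(D/q,q^2,1/(qD))$. Its product and its pole, wheel and limit conditions are symmetric in $q_1,q_2,q_3$. There $E_{1,N}$ and $G_N^+(v)/(D^N-v)$ are non-zero multiples of $\prod_{a\neq b}(x_a-q_kx_b)/(x_a-x_b)$, with $k=3$ and $k=2$ respectively. So the claim is Theorem \ref{thm:main} (i) with $q_2$ and $q_3$ exchanged.

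Let $K\ge2$. Modulo products of elements of positive degree, \eqref{piG} gives
\[
\pi\bigl(G_N^+(v)\bigr)\equiv C_1(1-q^{-N}\bfs_Kv)\,G'^{\,+}_N(v)\otimes1+C_2\prod_{i<K}(1-q^N\bfs_iv)\cdot1\otimes G''^{\,+}_N(\bfs_Kv)
\]
with $C_1C_2\neq0$. At $v=q^N/\bfs_K$ the first term vanishes, and the second is a non-zero multiple of the degree $N$ generator of $\cB''$. So, modulo products, the span of the coefficients contains this generator, and then also all coefficients of $G'^{\,+}_N(v)\otimes1$. We conclude by Theorem \ref{thm:fusion} and induction on $K$.
\end{proof}

\end{document}
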